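# Extremal metrics on total spaces of test configurations: a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sektnan and Spotti stated that the total space of a test configuration with cscK central fibre carries extremal metrics in all adiabatic classes, under a "$\mathbb C^*$ discrepancy" hypothesis. We show that this statement is false, and replace it by an explicit necessary and sufficient condition. The criterion covers all of their setting. It also holds for arbitrary discrepancy when a certain centraliser is abelian, and it allows extremal central fibres. We give examples satisfying it in every positive discrepancy.

## 1. Introduction

### 1.1 Previous results

Let $(X,L)$ be a polarised manifold of dimension $n$. Let $\pi:(\mathcal X,\mathcal L)\to\mathbb P^1$ be a test configuration with smooth central fibre $(X_0,L_0)$, compactified trivially at infinity. Put $\mathcal L_k=\mathcal L+\pi^*\mathcal O(k)$ for $k\in\mathbb Q$. We ask when $c_1(\mathcal L_k)$ contains an extremal metric.

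Hong [Ho], Fine [Fi] and Dervan–Sektnan [DS] treat fibrations whose fibres are all cscK. Ortu [Or] allows semistable fibres. She assumes a solution of a limiting PDE, and that the automorphisms of the moduli map lift to the total space; the latter fails here whenever $X_0\not\cong X$. Ortu–Sektnan [OS] give a sharp criterion for projectivised semistable bundles over a base with discrete automorphism group. The general Yau–Tian–Donaldson theorems surveyed in [BJ] give criteria involving infinitely many degenerations.

The strongest existence statement for our question is due to Sektnan and Spotti [SS, Theorem 1.1]. It asserts existence for all $k\gg0$ if $X_0$ is cscK and a maximal torus of $X_0$ exceeds that of $X$ by one factor $\mathbb C^*$. **That statement is false**, as Corollary 3 shows. We determine exactly when its conclusion holds, under weaker hypotheses.

### 1.2 Setting

We use $dd^c=i\partial\bar\partial$, $S=\operatorname{tr}\operatorname{Ric}$ and $\Delta=-\operatorname{tr}dd^c\ge0$. Kähler forms lie in $2\pi c_1$, and Hamiltonians satisfy $\iota_\zeta\omega=-dh_\zeta$.

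Choose a maximal compact torus $\mathbb T\subset\operatorname{Aut}(\mathcal X,\mathcal L)$ containing the structural circle. By Blanchard's lemma it descends to $\mathbb P^1$. Hence $\mathbb T=T\times S^1$, where $T$ preserves each fibre.

Let $\lambda$ generate the structural circle action on $X_0$. Choose a maximal compact torus $T_0\subset\operatorname{Aut}(X_0,L_0)$ containing this circle and $T$. The *discrepancy* is
$$\delta=\dim T_0-\dim T .$$
The hypothesis of [SS] implies $\delta\le1$.

Throughout we assume the following, which holds whenever $X_0$ is cscK.

**(H)** The class $2\pi c_1(L_0)$ contains a $T_0$-invariant metric $\omega$ with $S(\omega)=\hat S+h_\chi$, where $\hat S$ is constant and $\chi\in\mathfrak t$.

Put $d\mu=\omega^n/n!$. Choose the rational linearisation for which $\int h_\zeta\,d\mu=0$ for all $\zeta\in\mathfrak t_0$; this only shifts $k$. Then $\mathcal L_k$ is ample exactly when $k>\max h_\lambda$ (see §3).

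There are two inner products on $\mathfrak t_0$:
$$\langle\zeta,\eta\rangle=\int_{X_0}h_\zeta h_\eta\,d\mu,\qquad B(\zeta,\eta)=\int_{X_0}h_\zeta\,\Delta h_\eta\,d\mu .$$
Let $\zeta^\perp$ be the component of $\zeta$ orthogonal to $\mathfrak t$ for the first one.

Put $v=k-h_\lambda$. Let $h'_\zeta$ be the component of $h_\zeta$ orthogonal to $\mathbb R\oplus\{h_\eta:\eta\in\mathfrak t\}$ in $L^2(v\,d\mu)$. Define linear forms on $\mathfrak t_0/\mathfrak t$ by
$$b_k(\zeta)=\int h'_\zeta\,(\Delta h_\lambda-1)\,d\mu,\qquad
\beta_k(\zeta)=b_k(\zeta)-b_k(\lambda)\,\frac{\int h'_\zeta h'_\lambda\,v\,d\mu}{\int (h'_\lambda)^2v\,d\mu+\frac13\int v^3d\mu}.$$
Then $\beta_k(\lambda)$ is a positive multiple of $b_k(\lambda)$, and
$$\beta_k(\zeta)=B(\lambda,\zeta^\perp)+O(k^{-1}).\tag{1}$$

In §2 we construct finitely many weights $\alpha_j$ of $T_0$ on $H^1(X_0,TX_0)$, namely those occurring in the deformation $\mathcal X$. They generate a pointed, full-dimensional cone $C\subset(\mathfrak t_0/\mathfrak t)^*$. Its dual
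$$C^\vee=\{\zeta\in\mathfrak t_0:\alpha_j(\zeta)\ge0\text{ for all }j\}$$
contains $\lambda$. The test configuration is a product exactly when $\lambda\in\mathfrak t$.

### 1.3 Results

Consider the condition
$$\beta_k(\zeta)<0\quad\text{for all }\zeta\in C^\vee\setminus\mathfrak t.\tag{$*_k$}$$
It says that $-\beta_k\in\operatorname{int}C$. It consists of finitely many inequalities, one for each extremal ray of $C^\vee/\mathfrak t$.

**Theorem 1.** *Assume (H).*

**(a)** *If $\mathcal L_k$ is ample and $c_1(\mathcal L_k)$ contains an extremal metric, then $(*_k)$ holds.*

**(b)** *Suppose that $\delta\le1$, or that the centraliser of $\mathfrak t$ in $\mathfrak{aut}(X_0,L_0)$ is abelian. Then there is $k_0$ such that, for $k\ge k_0$, the class $c_1(\mathcal L_k)$ contains an extremal metric if and only if $(*_k)$ holds. As $k\to\infty$, with any base points, the metrics constructed subconverge to $(X_0,\omega)\times\mathbb C$.*

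Part (b) has no nondegeneracy assumption: it includes the cases in which the leading term of (1) vanishes.

**Corollary 2.** *Let $\delta=1$. For $k\gg0$, the class $c_1(\mathcal L_k)$ contains an extremal metric if and only if $b_k(\lambda)<0$. In particular it does if $B(\lambda,\lambda^\perp)<0$, and it does not if $B(\lambda,\lambda^\perp)>0$.*

**Corollary 3.** *Let $X_0$ be cscK and let $\mathcal X$ be non-product, of any discrepancy. Suppose that $\operatorname{Aut}(X,L)$ is discrete, or that $L=-K_X$. Then $c_1(\mathcal L_k)$ contains no extremal metric for $k\gg0$. If both conditions hold, this is true for every ample $\mathcal L_k$.*

All the examples in [SS, §6] are anticanonically polarised, so Corollary 3 applies to them. Positive examples do exist.

**Theorem 4.** *There is a polarised rational surface without a cscK metric, with explicit test configurations $\mathcal X_m$ ($m\in\mathbb Z$) of discrepancy one and cscK central fibre, such that the following holds. The fibre product $\mathcal X_{m_1}\times_{\mathbb P^1}\dots\times_{\mathbb P^1}\mathcal X_{m_\delta}$, which has discrepancy $\delta\ge1$, is extremal for $k\gg0$ if and only if every $m_i\le-7$.*

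We do not prove sufficiency when $\delta\ge2$ and the centraliser is non-abelian.

### 1.4 The source of the obstruction

In [SS, §4.3], vertical errors are removed modulo global holomorphy potentials. However, the cokernel of the fibrewise Lichnerowicz operator contains $f h_\lambda$ for every function $f$ on $\mathbb P^1$, and these are not global holomorphy potentials. This component of the problem is the vortex equation (8) below, and it is obstructed.

Ruled surfaces illustrate this. Let $\Sigma$ be a curve of genus at least two, $A$ a non-trivial line bundle of degree zero, and $0\ne e\in H^1(\Sigma,A)$. The class $e\otimes y_0$, with $y_0\in H^0(\mathcal O(1))$, defines an extension
$$0\to A\boxtimes\mathcal O(1)\to\mathcal V\to\mathcal O\to0$$
on $\Sigma\times\mathbb P^1$. The test configuration $\mathbb P(\mathcal V)\to\mathbb P^1$ satisfies the hypotheses of [SS] and of Corollary 3. Here $\mathcal V$ is a non-split extension that is slope unstable for every polarisation.

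Our adiabatic scheme follows [Ho, Fi]. The coupling of the deformation size to $k^{-1/2}$ is Ortu's [Or]. Solving first modulo a finite-dimensional space is as in [OS, ST]. We then remove the obstruction by a degree argument on $C$, which uses exact Futaki invariants on the faces of $C$.

**Further notation.** Put $\mathcal D=\bar\partial\nabla^{1,0}$ and $\mathbb L=\operatorname{Re}\mathcal D^*\mathcal D$. The linearisation of $S$ is $-\mathbb L\varphi+\frac12\nabla S\cdot\nabla\varphi$. An invariant potential $\varphi$ changes $h_\zeta$ by $d^c\varphi(\zeta)=\frac12\nabla h_\zeta\cdot\nabla\varphi$.

We write $e^\zeta\in T_0^{\mathbb C}$ for the time-one flow of $-J\zeta$. It multiplies a vector of weight $\alpha$ by $e^{\alpha(\zeta)}$. Pulling back an invariant Hermitian metric by $e^{t\zeta}$ changes the Kähler potential with velocity $2h_\zeta$. For integral $\zeta$, the associated one-parameter subgroup is $\zeta(t)$.

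## 2. A toric model

**Lemma 5.** *There are weights $\alpha_1,\dots,\alpha_N$ of $T_0$ and a smooth $T_0^{\mathbb C}$-equivariant polarised family $\mathcal U\subset\mathbb P(E)\times W$ over*
$$W=\overline{T_0^{\mathbb C}\cdot\mathbf 1}\subset\mathbb C^N,\qquad\mathbf 1=(1,\dots,1),$$
*with fibres $X_z$ and central fibre $X_0$, such that:*

1. *$T_0$ acts on $\mathbb C^N$ with weights $\alpha_j$, and these are the minimal generators of the semigroup they generate;*
2. *$d_j:=\alpha_j(\lambda)>0$ and $\bigcap_j\ker\alpha_j=\mathfrak t$;*
3. *the pull-back of $\mathcal U$ by $t\mapsto\lambda(t)\mathbf 1$ is equivariantly isomorphic to $\mathcal X|_{\mathbb C}$;*
4. *the Kodaira–Spencer map is injective on the Zariski tangent space $\mathbb C^N$ of $W$ at $0$.*

*Proof.* We use a slice argument, as in [D3]. For $l$ large and divisible, trivialise $\pi_*\mathcal L^l$ equivariantly over $\mathbb C$. This embeds $\mathcal X|_{\mathbb C}$ in $\mathbb P(E)\times\mathbb C$, where $E=H^0(X_0,L_0^l)^*$. The fibres are $T$-invariant, and $\mathcal X_t=\lambda(t)\mathcal X_1$ for $t\neq0$.

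Embed the Hilbert scheme $GL(E)$-equivariantly in a projective space. The point $o=[X_0]$ is the origin of an affine chart $V$ on which $T_0$ acts linearly. Choose $T_0$-invariant splittings
$$V=\mathfrak{gl}(E)\cdot o\oplus V',\qquad\mathfrak{gl}(E)=\mathfrak{stab}(o)\oplus\mathfrak n.$$
The map $(A,v')\mapsto\exp(A)v'$ on $\mathfrak n\times V'$ is an equivariant local biholomorphism at $0$. So for small $t$ we have $[\mathcal X_t]=\exp(A(t))v'(t)$. Here $A$ and $v'$ are holomorphic, vanish at $0$, are fixed by $T$, and are circle-equivariant.

Their Taylor series show that $v'(t)=\lambda(t)v'_1$ and $A(t)=\operatorname{Ad}_{\lambda(t)}A_1$, where $v'_1$ and $A_1$ involve only positive weights of $\lambda$. Thus $\exp A(t)$ identifies the family defined by $v'(t)$ with $\mathcal X|_{\mathbb C}$.

Let $W$ be the orbit closure of $v'_1$ in $V'$, with the universal family. This family is smooth, because $\lambda$ contracts $W$ to $o$. The coordinate ring of $W$ is a semigroup algebra, and its minimal generators give the embedding in $\mathbb C^N$. The stabiliser of $\mathbf 1$ in $T_0$ contains $T$ and acts on the test configuration. By maximality its Lie algebra is $\mathfrak t$. This proves 1–3.

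The Zariski tangent space of $W$ lies in $V'\cap H^0(N_{X_0})$ and has only non-zero weights. The kernel of $H^0(N_{X_0})\to H^1(TX_0)$ is the image of $H^0(T\mathbb P(E)|_{X_0})$. By the Euler sequence, the cokernel of $\mathfrak{gl}(E)\to H^0(T\mathbb P(E)|_{X_0})$ embeds in $H^1(\mathcal O_{X_0})$, on which $T_0$ acts trivially. So a vector of non-zero weight in the kernel lies in $\mathfrak{gl}(E)\cdot o$. This space meets $V'$ trivially, which proves 4. ∎

Fix any family with properties 1–4, and put $C=\sum\mathbb R_{\ge0}\alpha_j$. Product configurations correspond to $N=0$.

The variety $W$ may be singular. We call an object depending on $z\in W$ *smooth* if it locally extends smoothly to $z\in\mathbb C^N$.

**Lemma 6.** *The Taylor coefficients at $0$ of $z_j$, $\bar z_j$ and $z_i\bar z_j$ in a smooth function on $W$ do not depend on the extension.*

*Proof.* Suppose $g$ vanishes on $W$. For $\tau\in T_0^{\mathbb C}$, expand $g(\lambda(t)\tau\mathbf 1)=0$ in powers of real $t$. Each coefficient is a finite combination of the functions $\tau^{\alpha}\overline{\tau^{\alpha'}}$, and these are linearly independent for distinct pairs $(\alpha,\alpha')$. A minimal generator has only one expression as a sum of generators. So the listed coefficients vanish. ∎

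Extend the Hermitian metric with curvature $\omega$ to a $T_0$-invariant metric on the polarisation over $\mathbb P(E)\times\mathbb C^N$. Denote its curvature by $\hat\omega$ and its Hamiltonians by $\hat h_\zeta$.

Let $M$ be the smooth manifold underlying $X_0$. For small $z$, an equivariant tubular projection gives diffeomorphisms $\mathrm{pr}:X_z\to M$. These define Kähler structures $(J_z,\omega_z)$ on $M$, smooth and equivariant in $z\in W$.

## 3. The obstruction

For $w\in W$ define
$$Z_w=\{(y,p):y=(y_0,y_1)\in\mathbb C^2\setminus0,\ p\in X_{\lambda(y_0)w}\}/\mathbb C^*,\qquad t\cdot(y,p)=(ty,\lambda(t)p),$$
where $\lambda(y_0)w=(y_0^{d_j}w_j)_j$. This is a smooth fibration over $\mathbb P^1$, and it carries $\mathbb Q$-line bundles $\mathcal L_k$.

The charts $y_1=1$ and $y_0=1$ show that $Z_{\mathbf 1}=\mathcal X$. Each $\tau\in T_0^{\mathbb C}$ induces an isomorphism $Z_w\cong Z_{\tau w}$. Hence
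$$(Z_w,\mathcal L_k)\cong(\mathcal X,\mathcal L_k)\quad\text{whenever all }w_j\ne0.\tag{2}$$

The connected stabiliser $T_w\subset T_0$ of $w$ acts on $Z_w$. So does the circle rotating $y_1$, whose generator we call $\rho$. On $\mathcal X$, this circle and $T$ generate $\mathbb T$.

Put $\gamma=dd^c\log|y|^2$ and $x=|y_1|^2/|y|^2$. Then $S(\gamma)=2$ and $\int\gamma=2\pi$. The function $x$ is the Hamiltonian of $\rho$ on $\mathbb P^1$, and it is uniformly distributed on $[0,1]$.

### Metrics on $Z_w$

Let $u:\mathbb P^1\to\mathfrak t_0$ be smooth and $\rho$-invariant. Set $U(y)=u-\lambda\log|y|$ and $\Psi(y,p)=e^{U(y)}p$. Pulling back the Hermitian metric by $\Psi$ gives a metric on $\mathcal L\to Z_w$. In a basis of $\mathfrak t_0$, its curvature is
$$\sigma_{w,u}=\Psi^*\hat\omega+2\,d\Big(\sum_i(\hat h_i\circ\Psi)\,d^cU^i\Big).\tag{3}$$

Let $\sigma$ be any relatively Kähler form and $\gamma'$ an area form on $\mathbb P^1$. Write $\theta\gamma'$ for the restriction of $\sigma$ to the $\sigma$-orthogonal complement of the fibres. Write $\theta'\gamma'$ for the restriction, to the same complement, of the curvature that $\sigma$ induces on the relative anticanonical bundle.

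The volume form of $\Omega=\sigma+k\gamma'$ is $(k+\theta)\gamma'\wedge\sigma^n/n!$. Taking its Ricci form and the trace gives
$$S(\Omega)=S_{\rm fib}+\frac{S(\gamma')+\theta'}{k+\theta}+\Delta_\Omega\log(1+\theta/k),\tag{4}$$
where $S_{\rm fib}$ is the scalar curvature of the fibres.

For $\sigma=\sigma_{0,u}$, formula (3) gives
$$\theta=h_F,\qquad\theta'=\Delta h_F,\qquad F=\frac{2dd^cu-\lambda\gamma}{\gamma'}:\mathbb P^1\to\mathfrak t_0.\tag{5}$$
The second identity is the first one applied to $-K_{X_0}$, whose Hamiltonians are $\Delta h_\zeta$.

In particular $\sigma_{0,0}+k\gamma$ is Kähler if $k>\max h_\lambda$. Then $\mathcal L_k$ is ample on $Z_w$ for small $w$, and hence for all $w$.

Conversely, suppose $\mathcal L_k$ is ample on $\mathcal X$. The fibre $y_1=0$ is fixed by $\rho$ with positive normal weight, so it is the minimum set of the Hamiltonian of $\rho$. Normalise this minimum to be zero. The value at a $\lambda$-fixed point $p\in X_0$ is a weight of the linearisation, and equals $k-h_\lambda(p)$. So $k>\max h_\lambda$.

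### The relative Futaki invariant

For a $\mathbb T$-invariant Kähler metric, let $\Pi$ be the $L^2$ projection onto the Hamiltonians of $\mathbb T$, constants included.

**Lemma 7.** *Let $\Omega\in2\pi c_1(\mathcal L_k)$ be a $T_w\times S^1$-invariant Kähler form on $Z_w$. If $\zeta\in\mathfrak t_w$ has Hamiltonian $H_\zeta$, then*
$$\frac1{2\pi}\int_{Z_w}(S-\Pi S)H_\zeta\,\frac{\Omega^{n+1}}{(n+1)!}=-2\beta_k(\zeta).$$

*Proof.* The left side is a relative Futaki invariant. It is independent of $\Omega$. It is determined by weight polynomials, so it is constant in the equivariant family $Z_{\lambda(t)w}$, $t\in\mathbb C$. We may therefore take $w=0$ and $\Omega=\sigma_{0,0}+k\gamma$.

The measure is then $v\,d\mu\,dx$, and $H_\zeta=h_\zeta$, $H_\rho=vx$. On $T_0$-invariant functions of the fibre,
$$\Delta_\Omega g=\Delta g-\frac{\nabla v\cdot\nabla g}{2v}.$$
Thus $\Delta_\Omega\log v=\Delta v/v$, and (4) and (5) give
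$$S(\Omega)=\hat S+h_\chi+\frac{2-2\Delta h_\lambda}{v}.$$
Since $\chi\in\mathfrak t$, the inner product of $S(\Omega)$ with $h'_\zeta$ is $-2b_k(\zeta)$.

The component of $2H_\rho$ orthogonal to the constants and the Hamiltonians of $T$ is $-h'_\lambda+v(2x-1)$. The function $v(2x-1)$ is orthogonal to all functions of the fibre, and its squared norm is $\frac13\int v^3d\mu$. Projecting $h'_\zeta$ away from $-h'_\lambda+v(2x-1)$ and pairing with $S(\Omega)$ gives the formula. ∎

### Proof of Theorem 1(a)

Stoppa and Székelyhidi [StSz, Theorem 4] proved that an extremal polarised manifold is K-polystable relative to a maximal torus. Consider a smooth test configuration compatible with that torus, whose action has generator $\zeta$ and weight $+1$ on the base. In this case their theorem says
$$\int_{\text{central fibre}}(S-\Pi S)H_\zeta\,\Omega^{n+1}\ge0,$$
with equality only for products. To check the sign, note that the ray obtained by pulling back by $e^{-t\zeta}$ has $\dot\varphi=-2H_\zeta$. So the slope $-\int\dot\varphi(S-\Pi S)\Omega^{n+1}$ of the modified K-energy tends to twice the displayed integral.

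Let $\zeta\in C^\vee\setminus\mathfrak t$ be integral. Then $t\mapsto\zeta(t)\mathbf 1$ extends over $0$, with limit $w\in W$. The family $Z_{\zeta(t)\mathbf 1}$ is a smooth $\mathbb T$-equivariant test configuration for $(\mathcal X,\mathcal L_k)$. It is not a product, because the torus $T_w\times S^1$ acting on its central fibre has larger dimension than $\mathbb T$.

Lemma 7 now gives $\beta_k(\zeta)<0$. The extremal rays of $C^\vee/\mathfrak t$ are rational, so $(*_k)$ follows. ∎

## 4. The scalar curvature of nearby fibres

We first reduce Theorem 1(b) to the abelian case. Let $\mathfrak z$ be the Lie algebra of $T$-invariant Hamiltonian Killing fields of $\omega$. Since $\chi\in\mathfrak t$, Calabi's structure theorem [Ca] shows that the centraliser of $\mathfrak t$ is $\mathfrak z\otimes\mathbb C$.

Suppose that $\delta\le1$ and $\mathfrak z$ is non-abelian. Then $\delta=1$ and $\mathfrak z=\mathfrak t\oplus\mathfrak{su}(2)$. Both inner products extend invariantly to $\mathfrak z$, so this splitting is orthogonal for both. Hence
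$$B(\lambda,\lambda^\perp)=B(\lambda^\perp,\lambda^\perp)>0 .$$
For large $k$ the condition $(*_k)$ fails, and by (a) there is no extremal metric. So (b) holds in this case.

**In §§4–7 we therefore assume $\mathfrak z=\mathfrak t_0$.** The kernel of $\mathbb L=\mathbb L_\omega$ on $C^\infty(M)^T$ is then $\mathbb R\oplus\{h_\zeta:\zeta\in\mathfrak t_0\}$. Put
$$s_z=S(\omega_z)-\hat S-\hat h_\chi|_{X_z}\in C^\infty(M)^T.$$
The next lemma is a version of the moment map expansion in [Sz].

**Lemma 8.** *The Hermitian metric can be chosen so that $s_z$ has a smooth equivariant extension whose Taylor series starts with a quadratic term $q(z)$. Moreover, there are constants $c_j>0$ such that*
$$\int q(z)\,d\mu=0,\qquad\int q(z)h_\zeta\,d\mu=-\sum_jc_j\alpha_j(\zeta)|z_j|^2\quad(\zeta\in\mathfrak t_0).$$

*Proof.* Averaging gives an equivariant extension. Its linear term is $\operatorname{Re}\sum z_js_j$. Each $s_j$ is $T$-invariant and has non-zero $T_0$-weight, so it is orthogonal to the kernel of $\mathbb L$. Write $s_j=\mathbb L\psi_j$, with $\psi_j$ of the same weight. Adding an invariant extension of $\operatorname{Re}\sum z_j\psi_j$ to the potential removes the linear term.

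The two integrals in the statement are $T_0$-invariant quadratic polynomials. The $\alpha_j$ are distinct and positive on $\lambda$, so these polynomials are combinations of the $|z_j|^2$. The integral $\int s_z\omega_z^n$ is deformation invariant, so it vanishes on $W$. Lemma 6 gives the first identity.

The second integral is the quadratic part $\sum n_j(\zeta)|z_j|^2$ of
$$I_\zeta(z)=\int_{X_z}s_z\hat h_\zeta\,\omega_z^n/n!.$$
Pulling back by $e^{t\zeta}$ gives a path of potentials $\varphi_t$ on $X_z$, with $\dot\varphi_0=2\hat h_\zeta$. The second variation formula for the modified K-energy reads
$$2\frac d{dt}\Big|_{0}I_\zeta(e^{t\zeta}z)=-4\|\mathcal D\hat h_\zeta\|^2_{L^2(X_z)}+\int_{X_z}\big(\ddot\varphi_0-\tfrac12|\nabla\dot\varphi_0|^2\big)s_z\frac{\omega_z^n}{n!}.\tag{6}$$
The bracket is smooth in $z$ and vanishes at $z=0$. So the last integral vanishes to third order.

Take local holomorphic product coordinates on $\mathcal U$, and a local potential $\phi$ for $\hat\omega$. The holomorphic field corresponding to $\zeta$ is $\sum\alpha_j(\zeta)z_j\partial_{z_j}+Y$, with $Y$ vertical and holomorphic. Applying it to $\phi$ gives $\hat h_\zeta$, up to a holomorphic function. Hence on $X_z$
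$$\nabla^{1,0}\hat h_\zeta=Y+\sum_j\alpha_j(\zeta)z_jY_j,\qquad Y_j=\nabla^{1,0}(\partial_{z_j}\phi).$$

Differentiate the transition law for $\phi$ in $z_j$ at $z=0$, which Lemma 6 permits. It shows that the local fields $Y_j|_{z=0}$ differ on overlaps by the Kodaira–Spencer cocycle of $\partial_{z_j}$. So $\kappa_j=\bar\partial Y_j|_{z=0}$ is a global form, and it is non-zero by Lemma 5(4).

The linear part of $\mathcal D\hat h_\zeta$ is $\sum\alpha_j(\zeta)z_j\kappa_j$. Comparing coefficients of $|z_j|^2$ in (6) gives
$$4\alpha_j(\zeta)n_j(\zeta)=-4\alpha_j(\zeta)^2\|\kappa_j\|^2 .$$
Since $n_j$ is linear, the claim holds with $c_j=\|\kappa_j\|^2$. ∎

## 5. Approximate solutions

Put $\varepsilon=k^{-1/2}$, fix $R>0$, and let
$$\mathcal A_\varepsilon=\{a\in\mathbb C^N:|a|^2\le R,\ \varepsilon a\in W\}.$$
We construct metrics on $Z_{\varepsilon a}$ for all $a\in\mathcal A_\varepsilon$. All estimates are uniform in $a$. Constants may depend on $R$.

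Let $Z=S^3\times_{S^1}M$, a fixed smooth manifold with an action of $T_0\times S^1$. Given $u$ and small $w$, identify $Z_w$ with $Z$ by
$$[y,p]\mapsto[y,\mathrm{pr}(e^{u(y)}p)],\qquad|y|=1.$$
This identification is $T_w\times S^1$-equivariant. The fibre over $y$, with the form $\sigma_{w,u}$, becomes $(M,J_z,\omega_z)$ for $z=e^{u(y)}\lambda(y_0)w$. The complex structure $J$ and the form $\sigma_{w,u}$ on $Z$ depend smoothly on $w$ and on the 2-jet of $u$.

Fibrewise $L^2(d\mu)$ projection splits the invariant functions as
$$C^\infty(Z)^{\mathbb T}=C^\infty(\mathbb P^1)^{S^1}\oplus C^\infty(\mathbb P^1,\mathfrak t_0)^{S^1}\oplus\mathcal R .$$
Here a map $\zeta:\mathbb P^1\to\mathfrak t_0$ stands for the function $h_\zeta$. The fibrewise operator $\mathbb L$ is invertible on $\mathcal R$.

The unknown is $\mathbf x=(f,\tau_0,\tau_1;u,\xi;r)$, where:

- $f$ is an invariant function on $\mathbb P^1$ orthogonal to $1$ and $x$, and $\tau_0,\tau_1\in\mathbb R$;
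- $u:\mathbb P^1\to\mathfrak t_0$ is invariant with $\int u\,\gamma=0$, and $\xi\in\mathfrak t_0$;
- $r\in\mathcal R$.

Put $\gamma_f=\gamma+dd^cf$ and $x_f=x+d^cf(\rho)$. Define
$$\Omega=\sigma_{\varepsilon a,u}+\varepsilon^2dd^cr+\varepsilon^{-2}\gamma_f,\qquad H_\zeta=\hat h_\zeta\circ\Psi+\varepsilon^2d^cr(\zeta)\quad(\zeta\in\mathfrak t_0).$$
If $\zeta$ fixes $a$ and $r$, then $H_\zeta$ is its Hamiltonian. Let $H_\rho$ be the Hamiltonian of $\rho$ that vanishes on $y_1=0$, so that $\varepsilon^2H_\rho=x_f+O(\varepsilon^2)$. Set
$$\mathcal F_{\varepsilon,a}(\mathbf x)=\varepsilon^{-2}\big(S(\Omega)-\hat S-H_\chi\big)-\tau_0-\tau_1\varepsilon^2H_\rho-H_\xi .$$

By Lemma 8,
$$S_{\rm fib}-\hat S-H_\chi=\varepsilon^2\big(q(e^u\lambda(y_0)a)-\mathbb Lr\big)+O(\varepsilon^3).$$
The other two terms of (4), divided by $\varepsilon^2$, are smooth up to $\varepsilon=0$. There $w=0$, so their values are given by (5). Taylor's theorem yields $\mathcal F_{\varepsilon,a}=\mathcal F_{0,a}+\varepsilon\mathcal F'_{\varepsilon,a}$, where
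$$\mathcal F_{0,a}(\mathbf x)=S(\gamma_f)-\tau_0-\tau_1x_f+2\Delta h_F+q(e^u\lambda(y_0)a)-h_\xi-\mathbb Lr.\tag{7}$$
Here $F=(2dd^cu-\lambda\gamma)/\gamma_f$, and $\Delta$ acts along the fibres. The remainder $\mathcal F'$ is locally a smooth function of $\varepsilon\ge0$, of $a$, of the point of $Z$, and of a finite jet of $\mathbf x$. Formula (7) makes sense for every $a\in\mathbb C^N$.

**Lemma 9.** *For every $a\in\mathbb C^N$, the equation $\mathcal F_{0,a}=0$ has a solution $\mathbf x_0(a)$ with $f=0$, depending smoothly on $a$. The linearisation at this solution has a continuous inverse $G_a$ on smooth invariant functions, which depends continuously on $a$.*

*Proof.* The first component of (7) is $S(\gamma_f)-\tau_0-\tau_1x_f$. It vanishes at $(f,\tau_0,\tau_1)=(0,2,0)$. Its linearisation there is $-\mathbb L_\gamma\dot f-\dot\tau_0-\dot\tau_1x$. This is invertible, because the invariant kernel of $\mathbb L_\gamma$ is spanned by $1$ and $x$.

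Put $g_j=c_j|a_j|^2(1-x)^{d_j}\ge0$. By Lemma 8, the second component with $f=0$ is the system
$$4B(\Delta_\gamma u,\zeta)+\sum_jg_je^{2\alpha_j(u)}\alpha_j(\zeta)=-2B(\lambda,\zeta)-\langle\xi,\zeta\rangle\qquad(\zeta\in\mathfrak t_0).\tag{8}$$
The right side is an arbitrary constant linear form, since $\xi$ is free. So (8) is the Euler–Lagrange equation, on maps $u\in H^1$ of mean zero, of
$$\int_{\mathbb P^1}\Big(2B(\Delta_\gamma u,u)+\tfrac12\sum_jg_je^{2\alpha_j(u)}\Big)\gamma .$$
This functional is coercive and strictly convex, and it is smooth by the Moser–Trudinger inequality. Its unique minimiser is smooth and $\rho$-invariant. Its Hessian is a positive definite elliptic operator on mean-zero maps. Hence the linearisation in $(u,\xi)$ is invertible, and the solution is smooth in $a$.

The third component determines $r$, because $\mathbb L$ is invertible on $\mathcal R$. The full linearisation is triangular, with these three invertible diagonal blocks. ∎

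Define
$$\mathbf x_{i+1}=\mathbf x_i-G_a\mathcal F_{\varepsilon,a}(\mathbf x_i).$$
At points $\mathbf x_0+O(\varepsilon)$, the linearisation of $\mathcal F_{\varepsilon,a}$ differs from $G_a^{-1}$ by a differential operator whose coefficients are $O(\varepsilon)$ in every $C^l$. By induction, in every fixed $C^l$ norm,
$$\mathbf x_i-\mathbf x_0=O(\varepsilon),\qquad\mathcal F_{\varepsilon,a}(\mathbf x_i)=O(\varepsilon^{i+1}).$$

From now on $J,\Omega,H_\zeta,H_\rho$ are those defined by $\mathbf x_{15}$. They depend continuously on $a$. They are invariant under $T_{\varepsilon a}\times S^1$, because every step commutes with this group. Let
$$\mathcal K=\operatorname{span}\{1,\ \varepsilon^2H_\rho,\ H_\zeta:\zeta\in\mathfrak t_0\}.$$
We have shown that
$$S(\Omega)=P_0+\mathcal E,\qquad P_0=\hat S+H_\chi+\varepsilon^2(\tau_0+\tau_1\varepsilon^2H_\rho+H_\xi)\in\mathcal K,\qquad\mathcal E=O(\varepsilon^{18}).\tag{9}$$
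With $d\nu=\varepsilon^2\Omega^{n+1}/(n+1)!$, we also have, in every fixed $C^l$ norm,
$$H_\zeta=h_\zeta+O(\varepsilon),\qquad\varepsilon^2H_\rho=x+O(\varepsilon),\qquad d\nu=(1+O(\varepsilon))\,\gamma\wedge d\mu.\tag{10}$$

## 6. Exact solutions modulo $\mathcal K$

Unmarked norms in this section are $L^2(d\nu)$ norms.

**Lemma 10.** *For small $\varepsilon$, every real $\mathbb T$-invariant function $\varphi\perp\mathcal K$ satisfies*
$$\int\varphi\,\mathbb L_\Omega\varphi\,d\nu\ge c\,\varepsilon^6\|\varphi\|^2,$$
*with a uniform constant $c>0$.*

*Proof.* Fix a metric $g_1$ on $Z$. Then $g_1\lesssim g_\Omega\lesssim\varepsilon^{-2}g_1$. Let $\Xi=\nabla^{1,0}_\Omega\varphi$. We claim that
$$\|\Xi\|_{g_1}\lesssim\|\bar\partial\Xi\|_{g_1}.\tag{11}$$
Given this, the Poincaré inequality proves the lemma:
$$\|\varphi\|\lesssim\|d\varphi\|_{g_1}\lesssim\varepsilon^{-2}\|\Xi\|_{g_1}\lesssim\varepsilon^{-2}\|\bar\partial\Xi\|_{g_1}\lesssim\varepsilon^{-3}\|\mathcal D\varphi\|_{g_\Omega}.$$

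Suppose (11) fails. Then there is a sequence with $\varepsilon\to0$, $a$ convergent, $\|\Xi\|_{g_1}=1$ and $\|\bar\partial\Xi\|_{g_1}\to0$. The complex structures converge smoothly to that of $Z_0$. By the elliptic estimate for $\bar\partial$ and Rellich's theorem, a subsequence of $\Xi$ converges in $L^2$ to a holomorphic field $\Xi_\infty\ne0$ on $Z_0$.

*The limit is vertical.* We have $i\bar\partial\varphi=\iota_\Xi\Omega$ and $\varepsilon^2\Omega\to\gamma$. Since $\varphi$ is real and has mean zero, $\varepsilon^2\varphi$ converges in $H^1$. The limit is an invariant function $\psi$ on $\mathbb P^1$ with holomorphic gradient $\pi_*\Xi_\infty$. Thus $\psi\in\operatorname{span}(1,x)$. By (10) it is also orthogonal to $1$ and $x$. Hence $\psi=0$. It follows that $\Xi_\infty$ is vertical and that $\|\varphi\|=o(\varepsilon^{-2})$.

*The limit comes from $\mathfrak t_0$.* Let a bar denote the fibrewise mean with respect to $d\nu$. Restricting $\iota_\Xi\Omega$ to the fibres kills the term $\varepsilon^{-2}\gamma_f$. So the vertical derivative of $\varphi$ converges in $L^2$. By the fibrewise Poincaré inequality, $\varphi-\bar\varphi$ converges in $L^2$.

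The limit is real and $T$-invariant, has fibrewise mean zero, and has fibrewise gradient $\Xi_\infty$. Since $\mathfrak z=\mathfrak t_0$, it equals $h_\zeta$ for a map $\zeta:\mathbb P^1\to\mathfrak t_0$. The torus $T_0$ acts holomorphically on $Z_0$, so holomorphicity of $\Xi_\infty$ makes $\zeta$ holomorphic. Being real, $\zeta$ is constant, and it is non-zero.

*The contradiction.* The function $z\mapsto\int_{X_z}\hat h_\zeta\,\omega_z^n$ is smooth, $T_0$-invariant and zero at $0$. Hence it is $O(|z|^2)$. On a fibre, $H_\zeta=\hat h_\zeta+O(\varepsilon^2)$, the measure induced by $d\nu$ is proportional to $(1+O(\varepsilon^2))\omega_z^n$, and $z=O(\varepsilon)$. So $\overline{H_\zeta}=O(\varepsilon^2)$. Therefore
$$0=\int\varphi H_\zeta\,d\nu=\int(\varphi-\bar\varphi)H_\zeta\,d\nu+\int\bar\varphi\,\overline{H_\zeta}\,d\nu\longrightarrow2\pi\langle\zeta,\zeta\rangle>0,$$
which is absurd. ∎

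Hölder norms below are taken with respect to $\Omega$. After a local base coordinate is multiplied by $\varepsilon^{-1}$, the structures $(J,\Omega)$ converge smoothly on bounded sets to $(X_0,\omega)\times\mathbb C$. This is uniform in $a$ and in the base point. So local Schauder estimates hold with uniform constants.

**Proposition 11.** *For small $\varepsilon$ and each $a\in\mathcal A_\varepsilon$, there are a smooth function $\varphi$ and an element $P\in\mathcal K$ with*
$$S(\Omega+dd^c\varphi)=P+\tfrac12\nabla P\cdot\nabla\varphi,\qquad\|\varphi\|_{C^{4,1/2}}+\|P-P_0\|_{C^{4,1/2}}=O(\varepsilon^{10}).$$
*The gradients and the product are those of $\Omega$. The solution is continuous in $a$ and invariant under $T_{\varepsilon a}\times S^1$.*

*Proof.* On $\mathbb T$-invariant functions consider the map
$$(C^{4,1/2}\cap\mathcal K^\perp)\oplus\mathcal K\to C^{0,1/2},\qquad(\varphi,P')\mapsto g=\mathbb L_\Omega\varphi+P'.$$
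It has index zero, and Lemma 10 gives $\|\varphi\|\lesssim\varepsilon^{-6}\|g\|$. So it is invertible.

By (10), the natural basis of $\mathcal K$ is bounded in every $C^l$, and its Gram matrix is uniformly invertible. Pairing the equation with this basis gives $\|P'\|_{C^{4,1/2}}\lesssim\|g\|+\|\varphi\|$. Local Schauder estimates give
$$\|\varphi\|_{C^{4,1/2}}\lesssim\|g-P'\|_{C^{0,1/2}}+\varepsilon^{-1}\|\varphi\| ,$$
where the factor $\varepsilon^{-1}$ converts $d\nu$ to the volume form of $\Omega$. Thus the inverse $\mathcal G$ has norm $O(\varepsilon^{-7})$.

Write $P=P_0+P'$. By (9), the equation to be solved is
$$\mathbb L_\Omega\varphi+P'=\mathcal E+\tfrac12\nabla\mathcal E\cdot\nabla\varphi+\mathcal N(\varphi,P'),$$
where $\mathcal N$ collects the terms of order at least two. Since the local geometry is uniformly bounded, $\mathcal N$ has Lipschitz constant $O(t)$ on a ball of small radius $t$.

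Substitute $(\varphi,P')=\mathcal Gg$ with $\|g\|_{C^{0,1/2}}\le\varepsilon^{17}$. The right side then has norm $O(\varepsilon^{18})$, and its Lipschitz constant in $g$ is $O(\varepsilon^3)$. The contraction principle gives a unique fixed point, which is continuous in $a$. Uniqueness gives invariance, and elliptic regularity gives smoothness. ∎

## 7. Proof of Theorem 1(b)

Put $\tilde\Omega=\Omega+dd^c\varphi$, and put $\tilde H=H+\frac12\nabla H\cdot\nabla\varphi$ for $H\in\mathcal K$. For $\zeta\in\mathfrak t_{\varepsilon a}\oplus\mathbb R\rho$, the function $\tilde H_\zeta$ is the Hamiltonian of $\zeta$ for $\tilde\Omega$. Define a continuous map $\mathfrak m:\mathcal A_\varepsilon\to(\mathfrak t_0/\mathfrak t)^*$ by
$$\mathfrak m(a)(\zeta)=\frac1{2\pi}\int_Z(S-\Pi S)\,\tilde H_\zeta\,\frac{\tilde\Omega^{n+1}}{(n+1)!},$$
where $S$ and $\Pi$ refer to $\tilde\Omega$. Set
$$\ell_*=-2\beta_k,\qquad c_*=\min\big(1,\ \min_jc_je^{-d_j}\big).$$
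The map $\mathfrak m$ has three properties.

**(i)** *If $\mathfrak m(a)=0$, then $\tilde\Omega$ is extremal.* By Proposition 11, $S-\Pi S$ lies in $\{\tilde H:H\in\mathcal K\}$. If $\mathfrak m(a)=0$, it is also orthogonal to this space. Hence $S=\Pi S$.

**(ii)** *If $\zeta$ fixes $a$, then $\mathfrak m(a)(\zeta)=\ell_*(\zeta)$ exactly.* This is Lemma 7.

**(iii)** *We have $\ell_*(\lambda)-\mathfrak m(a)(\lambda)\ge c_*\sum_jd_j|a_j|^2-O(\varepsilon)$.*

To prove (iii), let $(u,\xi)$ be the solution of (8). By (9), (10) and Proposition 11,
$$\mathfrak m(a)(\lambda)=\langle\xi,\lambda^\perp\rangle+O(\varepsilon).$$
Average (8) over $\mathbb P^1$ with $\zeta=\lambda^\perp$. This gives
$$\langle\xi,\lambda^\perp\rangle=-2B(\lambda,\lambda^\perp)-\sum_j\frac{d_j}{2\pi}\int g_je^{2\alpha_j(u)}\gamma .$$
Since $\int u\,\gamma=0$ and $\int_0^1\log(1-x)\,dx=-1$, Jensen's inequality gives
$$\frac1{2\pi}\int g_je^{2\alpha_j(u)}\gamma\ge c_je^{-d_j}|a_j|^2 .$$
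Together with (1), this proves (iii).

If $\delta=0$, then (i) already gives an extremal metric. Otherwise choose $R$ with
$$c_*R>2|B(\lambda,\lambda^\perp)|+1,$$
and then take $k$ large. Assume $(*_k)$. Then $\ell_*$ is an interior point of the compact convex body
$$D=\{\ell\in C:\ell(\lambda)\le R\}.$$

The toric moment map $w\mapsto\sum w_j^2\alpha_j$ is a homeomorphism from $W\cap\mathbb R_{\ge0}^N$ onto $C$. Indeed, it is continuous and proper, and it maps the non-negative part of each orbit bijectively onto the relative interior of the corresponding face [Fu, §4.2]. After rescaling by $\varepsilon$, we obtain a continuous map $a:D\to\mathcal A_\varepsilon$ with
$$\sum_ja_j(\ell)^2\alpha_j=\ell .$$
All the $a_j(\ell)$ are positive when $\ell\in\operatorname{int}C$.

Define $\Theta(\ell)=\ell_*-\mathfrak m(a(\ell))$. We claim that, for $\ell\in\partial D$, the segment from $\ell$ to $\Theta(\ell)$ misses $\ell_*$.

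- Suppose $\ell\in\partial C$. Choose $\zeta\in C^\vee\setminus\mathfrak t$ with $\ell(\zeta)=0$. Then $\alpha_j(\zeta)a_j(\ell)=0$ for every $j$, so $\zeta$ fixes $a(\ell)$. By (ii), $\Theta(\ell)(\zeta)=0$. The whole segment therefore vanishes on $\zeta$, whereas $\ell_*(\zeta)>0$.
- Suppose $\ell(\lambda)=R$. By (iii), every point of the segment takes a value at least $c_*R-O(\varepsilon)$ on $\lambda$. This exceeds $\ell_*(\lambda)$.

Hence $\Theta$ has Brouwer degree one at $\ell_*$. So $\Theta(\ell)=\ell_*$ for some $\ell\in\operatorname{int}D$. By (i), $Z_{\varepsilon a(\ell)}$ carries an extremal metric in $2\pi c_1(\mathcal L_k)$. By (2), this polarised manifold is $(\mathcal X,\mathcal L_k)$.

The lower bound on $k$ did not depend on the distance from $\ell_*$ to $\partial C$. Together with (a), this proves the equivalence for all $k\ge k_0$. The convergence statement, in the pointed $C^2$ sense, follows from Proposition 11 and the paragraph before it. ∎

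## 8. Consequences and examples

### Proof of Corollary 2

If $\delta=1$, then $C^\vee\setminus\mathfrak t=\mathbb R_{>0}\lambda+\mathfrak t$. So $(*_k)$ is equivalent to $b_k(\lambda)<0$. Now use Theorem 1 and (1). ∎

### Proof of Corollary 3

Since $\mathcal X$ is not a product, $\lambda\in C^\vee\setminus\mathfrak t$.

If $\operatorname{Aut}(X,L)$ is discrete, then $\mathfrak t=0$ and $B(\lambda,\lambda^\perp)=B(\lambda,\lambda)>0$. If $L=-K_X$, then $\omega$ is Kähler–Einstein and $\Delta h_\zeta=h_\zeta$, so $B(\lambda,\lambda^\perp)=\langle\lambda^\perp,\lambda^\perp\rangle>0$. In both cases $(*_k)$ fails for large $k$, and Theorem 1(a) applies.

If both conditions hold, then $h'_\lambda=h_\lambda+\langle\lambda,\lambda\rangle/(k\int d\mu)$. Hence
$$b_k(\lambda)=(1-k^{-1})\langle\lambda,\lambda\rangle .$$
At a maximum point, $h_\lambda=\Delta h_\lambda$ is the sum of the absolute values of the isotropy weights, so it is at least $1$. Ampleness therefore forces $k>1$, and $b_k(\lambda)>0$. ∎

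### Proof of Theorem 4

We use surfaces studied by Rollin and Tipler [RT]. For $t\in\mathbb C$, blow up $\mathbb P^1\times\mathbb P^1$ at
$$(0,0),\qquad(\infty,\infty),\qquad(\infty,0),\qquad(t,\infty).$$
Polarise the result by $\mathcal O(4,4)-2E_1-2E_2-E_3-E_4$. The action
$$\tau\cdot(s_1,s_2,t)=(\tau s_1,\tau^ms_2,\tau t)$$
makes this family a test configuration. Let $\mathcal X_m$ be its compactification.

The central fibre is toric, with connected automorphism group $(\mathbb C^*)^2$. The general fibre has connected automorphism group $\mathbb C^*$, acting on $s_2$. So $\delta=1$. The moment polygon of $X_0$ is the octagon
$$Q=\{|p_1|\le2,\ |p_2|\le2,\ |p_1+p_2|\le2,\ |p_1-p_2|\le3\}.$$
The torus $T$ has Hamiltonian $p_2$, and $h_\lambda=p_1+mp_2$.

The polygon has area $11$ and lattice perimeter $10$. With the lattice measure on $\partial Q$, put
$$\Lambda(g)=\int_{\partial Q}g-\frac{10}{11}\int_Qg .$$

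*The central fibre is cscK.* Donaldson [D2] proved that a toric surface is cscK if $\Lambda$ vanishes on affine functions and is positive on non-affine piecewise linear convex functions. The first condition holds by central symmetry.

For the second we argue as in [ZZ]. Subtracting an affine function, assume that $g\ge0$ and $g(0)=0$. Then $g(tp)\le tg(p)$ for $0\le t\le1$. Every edge has lattice distance at most $3$ from the origin. Integrating over the cones on the edges gives
$$\int_Qg\le3\int_0^1t^2\,dt\int_{\partial Q}g=\int_{\partial Q}g .$$
So $\Lambda(g)\ge\frac1{11}\int_{\partial Q}g$, which is positive unless $g=0$.

The general fibre has no cscK metric, by [StSz]. Indeed, it has a non-product degeneration, compatible with its maximal torus, whose central fibre has zero Futaki character.

*The invariant.* For the toric cscK metric with symplectic potential $G$, integration by parts [D1, §3.3] shows that $\Lambda(g)$ is a fixed positive multiple of $\int_QG^{ij}g_{ij}$. Thus $B(\zeta,\eta)$ is a fixed positive multiple of $\Lambda(h_\zeta h_\eta)$. Direct integration gives:

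| $g$ | $\int_Qg$ | $\int_{\partial Q}g$ | $\Lambda(g)$ |
|---|---|---|---|
| $p_1^2$ or $p_2^2$ | $21/2$ | $56/3$ | $602/66$ |
| $p_1p_2$ | $-47/12$ | $-17/3$ | $-139/66$ |

Hence $h_{\lambda^\perp}=p_1+\frac{47}{126}p_2$, and
$$\Lambda(h_\lambda h_{\lambda^\perp})=\frac{69319+10780\,m}{66\cdot126}.$$
This is negative for $m\le-7$ and positive for $m\ge-6$. Corollary 2 settles the case of one factor.

For a fibre product of $\delta$ factors, the central fibre is cscK with connected automorphism group $(\mathbb C^*)^{2\delta}$, and $\dim T=\delta$. The product of the toric models satisfies properties 1–4 of Lemma 5, the last by the Künneth formula. So $C$ is the product of the $\delta$ rays.

Both inner products split orthogonally over the factors. By (1), $(*_k)$ holds for large $k$ if every $m_i\le-7$, and fails for large $k$ otherwise. Theorem 1 completes the proof. ∎

By Theorem 1(b), these extremal metrics exhibit the jumping of the fibre complex structure proposed in [SS].
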